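\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\Mat}{\mathbb M}
\newcommand{\Mfr}{\mathfrak M_{\delta,n}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Cr}{\operatorname{Cr}}
\newcommand{\tp}{\mathsf T}

\begin{document}

\title[Matrix symbols and the rigidity of ellipses]
{Sharp Faber functional calculus for matrix symbols and the rigidity of ellipses}
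\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ have numerical range in an elliptical disk, and let $f_G$ be the
Faber transform of a matrix-valued Schur function $G(u)=S+O(u^n)$. We
bound $\norm{f_G(T)+L\otimes I}$ explicitly for every $n$ and all
matrices $S$ and $L$, commuting or not. The bound is the exact supremum
for scalar data, for Hermitian data, and for the direct sum of arbitrary
data with their transpose. The scalar case with $n=1$ is a recent theorem
of Lahwate. Its two extremal models fail for $2\times2$ symbols and are
replaced by a family that joins them. We then pass to arbitrary convex
bodies. On each one that is not an ellipse, we lower the
Beckermann--Reichel constant $2$ by an explicit amount, independent of
degree and dimension. The same method shows that the Crouzeix constant of
a convex body equals $2$ only for ellipses.
\end{abstract}

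\maketitle

\section{Introduction}\label{sec:intro}

For a bounded operator $T$ on a complex Hilbert space $\mathcal H$, write
$W(T)=\{\inner{Tx}{x}:\norm{x}=1\}$ for its numerical range. Suppose that
$W(T)$ lies in the closed unit disk $\overline\D$ and that $g$ is a
disk-algebra function with $\abs{g}\leq1$. Berger and Stampfli~\cite{BS}
showed that $W(g(T))\subseteq\overline\D$ when $g(0)=0$.
Drury~\cite{Drury} found the best estimates of $\norm{g(T)}$ and $W(g(T))$
for each value of $g(0)$. His norm estimate was carried to
$\rho$-contractions by Schwenninger and de Vries~\cite{SV}, and to
matrix-valued functions by Hartz and de Vries~\cite{HV}.

On other sets, Faber polynomials take the place of powers. Let
$E\subset\C$ be a \emph{convex body}, that is, a compact convex set with
nonempty interior $E^\circ$. We scale $E$ so that the conformal map of
$\{\abs{w}>1\}$ onto $\C\setminus E$ has the form
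$\psi(w)=w+c_0+c_1/w+\cdots$. The Faber polynomials are given by
\[
 \frac{w\psi'(w)}{\psi(w)-z}=\sum_{k\geq0}F_k(z)w^{-k}.
\]
A \emph{symbol} is a holomorphic function $G(u)=\sum_kG_ku^k$ on $\D$,
with values in the $N\times N$ matrices $\Mat_N$ and with
$\norm{G}_\infty\leq1$. Its Faber transform at $T$ is
$f_G(T)=\sum_kG_k\otimes F_k(T)$. As in~\cite{L}, we call $(G,T)$
\emph{admissible} if $W(T)\subseteq E$ and either $G$ is continuous on
$\overline\D$ or $\sigma(T)\subset E^\circ$. The series is then Fej\'er
summable. We abbreviate $L\otimes I$ to $L$ and $I\otimes T$ to $T$. For
every convex body,
\begin{equation}\label{eq:br}
 \norm{f_G(T)+G(0)}\leq2.
\end{equation}
This is due to Beckermann~\cite{B} for $G(u)=u^n$ and to Beckermann and
Reichel~\cite{BR} for general symbols. The argument, recalled in
Section~\ref{sec:pre}, works for every $N$.

Lahwate~\cite{L} recently replaced~\eqref{eq:br} by an exact formula on
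the ellipse $K_\delta$ with semi-axes $1\pm\delta$, where $0\leq\delta<1$
and $\psi(w)=w+\delta/w$. By~\cite[Theorem~1.1]{L}, for $0\leq s<1$ and
$t\in\C$, the supremum of $\norm{f_g(T)+tI}$ over admissible pairs with
scalar $g$ and $g(0)=s$ is
\begin{equation}\label{eq:scalar}
 m_\delta(s,t)=\max\Bigl\{1+b+\abs{t-s\delta b},\
 (1+\delta)a+\sqrt{(1-\delta)^2a^2+\abs{t+s-2s\delta a}^2}\Bigr\},
\end{equation}
where $a=(1-s^2)/(1-s^2\delta)$ and $b=(1-s^2)\delta/(1-s^2\delta^2)$. The
two values come from a scalar on $\partial K_\delta$ and from the focal
matrix
$A_\delta=\left(\begin{smallmatrix}0&2\\2\delta&0\end{smallmatrix}\right)$.
Since $m_\delta(s,s)=2$, the constant in~\eqref{eq:br} cannot be lowered
on an ellipse.

We extend this theorem to matrix symbols, matrix shifts and any order of
vanishing at the origin. For $n\geq1$ and $S,L\in\Mat_N$ with
$\norm{S}<1$, put
\[
 \Mfr(S,L)=\sup\bigl\{\norm{f_G(T)+L}:(G,T)\text{ admissible for }K_\delta,\
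 G(u)=S+O(u^n)\bigr\}.
\]
For $0\leq\varepsilon<1$, let $j_0=(1-\varepsilon)/(1+\varepsilon)$. For
$\abs{j}\leq j_0$ and $0\leq k<1$, let
\[
 v_j=1+\varepsilon^2-(1+\varepsilon)^2j^2,\qquad
 e_j(k)=1-kv_j+k^2\varepsilon^2>0,
\]
\[
 r_j(k)=\frac{(1-k)(1+\varepsilon)(1-k\varepsilon)}{e_j(k)},\qquad
 d_j(k)=1-\frac{(1-k)(v_j-2k\varepsilon^2)}{e_j(k)}.
\]
With $\lmax$ denoting the largest eigenvalue, define
\begin{equation}\label{eq:Xi}
\begin{gathered}
 \Xi(j)=\begin{pmatrix}(1+j)\,r_j(SS^*)&S\,d_j(S^*S)+L\\
 d_j(S^*S)S^*+L^*&(1-j)\,r_j(S^*S)\end{pmatrix},\\
 M_\varepsilon(S,L)=\max_{\abs{j}\leq j_0}\lmax\Xi(j).
\end{gathered}
\end{equation}

\begin{theorem}\label{thm:main}
Let $0\leq\delta<1$, $n\geq1$ and $S,L\in\Mat_N$ with $\norm{S}<1$.

\noindent{\rm (i)} With $\tp$ denoting the transpose,
\[
 \Mfr(S,L)\leq M_{\delta^n}(S,L)=\Mfr(S\oplus S^\tp,L\oplus L^\tp).
\]

\noindent{\rm (ii)} If $S$ and $L$ are Hermitian, or if $N=1$, then
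$\Mfr(S,L)=M_{\delta^n}(S,L)$.

\noindent In each equality the supremum is attained by a rational symbol
and a $2n\times2n$ matrix. For $n=1$ this matrix is
\begin{equation}\label{eq:models}
 T_{\tau,\alpha}=\begin{pmatrix}0&(1+\tau)\alpha+(1-\tau)\delta\overline\alpha\\
 (1-\tau)\alpha+(1+\tau)\delta\overline\alpha&0\end{pmatrix},
\end{equation}
where $\abs{\alpha}=1$ and $\tau=j/j_0$ for a maximizing $j$
in~\eqref{eq:Xi}.
\end{theorem}

For $N=1$ the value is $m_{\delta^n}(s,t)$, so~\eqref{eq:scalar} is the
case $N=n=1$. For $\delta=0$ and $L=0$ we recover the case $\rho=2$
of~\cite[Theorem~1.1]{HV}. The matrix $T_{0,\alpha}$ is unitarily
equivalent to a direct sum of two boundary scalars, and $T_{\pm1,\alpha}$
to $A_\delta$. The intermediate matrices are needed: for every $\delta$
there are real symmetric $2\times2$ data for which both models
of~\cite{L} fall strictly short (Proposition~\ref{prop:continuum}).

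We next ask what happens off ellipses. For $\lambda\in E$ and $w$ on the
unit circle $\T$, put
\[
 q_\lambda(w)=\Real\bigl(w\psi'(w)\overline{(\psi(w)-\lambda)}\bigr),
 \qquad
 \eta(E)=\min_{\lambda\in E}\ \sup_{k\geq1}
 \frac1{\sqrt k}\Bigl|\int_\T w^kq_\lambda\,dm\Bigr|,
\]
where $m$ is normalized arc length. The function $q_\lambda$ is twice the
areal velocity of $\psi(e^{i\theta})$ about $\lambda$.

\begin{theorem}\label{thm:gap}
For every convex body $E$ and every admissible pair with
$s=\norm{G(0)}<1$,
\[
 \norm{f_G(T)+G(0)}\leq
 2-\Bigl(\frac{1-s}{1+s}\Bigr)^2\Bigl(\frac{\eta(E)}{16}\Bigr)^4.
\]
Moreover, $\eta(E)=0$ if and only if $E$ is an elliptical disk.
Consequently, for any prescribed $G(0)$ of norm less than one, the
constant in~\eqref{eq:br} is sharp if and only if $E$ is an elliptical disk.
\end{theorem}

Circular disks count as elliptical. In particular, Beckermann's estimate
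becomes $\norm{F_n(T)}\leq2-(\eta(E)/16)^4$ for all $n\geq1$.

There is a parallel statement when the function is normalized instead of
its symbol. Let $\Cr(E)$ be the supremum of $\norm{f(T)}$ over
$W(T)\subseteq E$ and scalar polynomials with $\abs{f}\leq1$ on $E$.
Crouzeix's conjecture $\Cr(E)\leq2$ was proved by Jin~\cite{Jin} and by
Lorist and Schwenninger~\cite{LS}, and in its complete form by
OpenAI~\cite{OAI}. Putinar and Tsikalas~\cite{PT} lowered the constant for
sectors. For bounded convex domains with analytic boundary, their
Theorem~D gives $2$.

\begin{theorem}\label{thm:crouzeix}
A convex body $E$ satisfies $\Cr(E)=2$ if and only if it is an elliptical disk.
\end{theorem}

Two limits of these results should be stated. We do not claim that the
inequality in Theorem~\ref{thm:main}(i) is an equality for every pair
$(S,L)$. Off ellipses we prove a gap, but we do not compute the suprema.

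The upper bound in Theorem~\ref{thm:main} starts, as in~\cite{L}, from the
annular representation of Agler et al.~\cite{ALY}. It also uses a Schwarz
inequality and a two-projection computation from~\cite{L}. We combine
these with the monotonicity of the M\"obius map on Hermitian block
matrices and with its convexity in Cayley coordinates. Convexity replaces
the annulus dilation used in~\cite{L} and covers all $n$. For attainment,
the first-order condition at the maximum supplies the Gram identity from
which we build the symbol. Theorems~\ref{thm:gap} and~\ref{thm:crouzeix}
rest on a commutator identity for the double-layer potential. The latter
theorem also uses the $L^2$ argument of~\cite{OAI}.

Section~\ref{sec:pre} contains the background. Theorem~\ref{thm:main} is
proved in Section~\ref{sec:block}, and Section~\ref{sec:consequences}
treats closed formulas and the intermediate models.
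Section~\ref{sec:equality} proves Theorems~\ref{thm:gap}
and~\ref{thm:crouzeix}.

\section{Faber calculus on a convex body and annular representation}\label{sec:pre}

\subsection{The Faber calculus up to the boundary}

We use classical properties of the exterior map of a convex body;
see~\cite{Pom,KP}. It extends continuously and injectively to $\T$. For
$\abs{w}>1$ and $z\in E$, the functions $w\psi'/(\psi-z)$ and
$1+w\psi''/\psi'$ have positive real part. The Herglotz formula for the
second gives $\log\psi'(w)=2\int\log(1-\zeta/w)\,d\sigma(\zeta)$ with a
probability measure $\sigma$ on $\T$. Hence $\abs{\psi'}\leq4$.

Let $W(T)\subseteq E$ and $\sigma(T)\subset E^\circ$. Then
\[
 H(w)=w\psi'(w)(\psi(w)-T)^{-1}=\sum_{k\geq0}F_k(T)w^{-k}
\]
is bounded for $\abs{w}>1$. Its inverse has nonnegative real part, and so
does $H$. Thus the double-layer potential $\mu=\Real H$ is bounded and
nonnegative almost everywhere on $\T$, and
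\begin{equation}\label{eq:mu}
 \int\mu\,dm=I,\qquad f_G(T)=\int G\otimes H\,dm,\qquad
 f_G(T)+G(0)=2\int G\otimes\mu\,dm.
\end{equation}
The Fej\'er means of the Faber series converge to this $f_G(T)$ by
dominated convergence. Formula~\eqref{eq:mu} implies~\eqref{eq:br}. Since
$F_1(z)=z-c_0$, it gives $\norm{T-c_0}\leq2$, and $\abs{z-c_0}\leq2$ on
$E$. Therefore $\norm{\psi-T}\leq4$ on $\T$.

\begin{lemma}\label{lem:reduction}
Fix $S$, $L$ and $n$. A bound for $\norm{f_G(T)+L}$ that holds for
polynomial symbols $G=S+O(u^n)$ and matrices with $W(T)\subset E^\circ$
holds for all admissible pairs with $G=S+O(u^n)$. Likewise, such matrices
suffice in the definition of $\Cr(E)$.
\end{lemma}

\begin{proof}
Contracting $T$ toward a point of $E^\circ$ covers matrices with
$W(T)\subseteq E$. Given an operator $T$, a polynomial of degree $\ell$
and $x\in\mathcal H^N$, compress $T$ to the span of the vectors $T^kx_i$
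with $k\leq\ell$. This does not enlarge $W(T)$ or change the action of the
polynomial on $x$. In particular~\eqref{eq:br} holds for polynomial
symbols whenever $W(T)\subseteq E$, so the Fej\'er means of $f_G(T)$
converge for continuous $G$. Finally, the Fej\'er means of $G$ are again
symbols of the form $S+O(u^n)$.
\end{proof}

\subsection{Annular representation}

For $E=K_\delta$, the generating function gives $F_k(u+u')=u^k+u'^k$
whenever $uu'=\delta$ and $k\geq1$. Hence, if $X$ and $X'$ are
contractions with $XX'=X'X=\delta I$, and $G$ is holomorphic near
$\overline\D$, then
\begin{equation}\label{eq:annular}
 f_G(X+X')=G(X)+G(X')-G(0).
\end{equation}

\begin{theorem}[{\cite[Proposition~10.4]{ALY}}]\label{thm:aly}
If $0<\delta<1$, every matrix $T$ with $W(T)\subseteq K_\delta$ is the
restriction of $X+\delta X^{-1}$ to an invariant subspace, for some
invertible matrix $X$ with $\norm{X}\leq1$ and $\norm{\delta X^{-1}}\leq1$.
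\end{theorem}

\subsection{M\"obius maps of Hermitian matrices}

For $\norm{S}<1$, the Potapov--M\"obius map
\[
 \beta_S(Z)=S+(I-SS^*)^{1/2}Z(I+S^*Z)^{-1}(I-S^*S)^{1/2}
\]
is a bijection of the closed unit ball with inverse $\beta_{-S}$. It is
used for the disk in~\cite[Section~3]{HV}. Write
$\widehat Z=\left(\begin{smallmatrix}0&Z\\Z^*&0\end{smallmatrix}\right)$,
so that $\norm{Z}=\lmax\widehat Z$, and put $\beta=\beta_{\widehat S}$.
Block multiplication gives $\widehat{\beta_S(Z)}=\beta(\widehat Z)$. Put
\[
 \Lambda(\Delta)=(I+\widehat S\Delta)^{-1}(I-\widehat S^2)^{1/2},\qquad
 \mathcal C(\Delta)=(I-\Delta)(I+\Delta)^{-1},\qquad
 \Gamma=\mathcal C(\widehat S).
\]

\begin{lemma}\label{lem:mobius}
Let $\Delta$ and $\Delta'$ be Hermitian contractions. Then
\begin{equation}\label{eq:difference}
 \beta(\Delta)-\beta(\Delta')=\Lambda(\Delta')^*(\Delta-\Delta')\Lambda(\Delta),
\end{equation}
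and $\Delta'\leq\Delta$ implies $\beta(\Delta')\leq\beta(\Delta)$. If
$I+\Delta$ is invertible, then
\begin{equation}\label{eq:cayley}
 \mathcal C(\beta(\Delta))=\Gamma^{1/2}\mathcal C(\Delta)\Gamma^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
For~\eqref{eq:difference}, use
$\Delta'(I+\widehat S\Delta')^{-1}=(I+\Delta'\widehat S)^{-1}\Delta'$ and
subtract. It follows that the derivative of $\beta$ along the segment from
$\Delta'$ to $\Delta$ has the form $\Lambda^*(\Delta-\Delta')\Lambda$,
which gives monotonicity. Next,
$\beta(\Delta)=(I-\widehat S^2)^{-1/2}(\widehat S+\Delta)\Lambda(\Delta)$, so
\[
 I\pm\beta(\Delta)=(I-\widehat S^2)^{-1/2}(I\pm\widehat S)(I\pm\Delta)\Lambda(\Delta).
\]
Taking the quotient of these two identities gives~\eqref{eq:cayley}.
\end{proof}

\section{The sharp shifted norm for matrix symbols}\label{sec:block}

In this section $\varepsilon=\delta^n$ and $M=M_\varepsilon(S,L)$.
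Replacing $(S,L)$ by $(U_1SU_2,U_1LU_2)$, with $U_1,U_2$ unitary, changes
none of the three quantities in Theorem~\ref{thm:main}(i). We therefore
assume that $S$ is real and diagonal. For Hermitian data we take
$U_2=U_1^*$, so that $L$ stays Hermitian.

\subsection{A one-sided inequality}

\begin{lemma}\label{lem:one-sided}
Let $X$ be an invertible matrix with $\norm{X}\leq1$, and let $G=S+O(u^n)$
be a polynomial symbol. With $B=\abs{X^n}$ and $D=\abs{X^{*n}}$,
\[
 \widehat{G(X)}\leq\beta(D\oplus B).
\]
\end{lemma}

\begin{proof}
By the Schwarz lemma, $\beta_{-S}(G(u))=u^n\Psi(u)$ for a symbol $\Psi$
holomorphic near $\overline\D$. The matrix form of von Neumann's
inequality gives $\norm{\Psi(X)}\leq1$. Put $Z=X^n\Psi(X)=\Psi(X)X^n$, and
write $X^n=\Theta B=D\Theta$ with $\Theta$ unitary. As
in~\cite[Lemma~3.1]{L}, both $D^{-1}Z=\Theta\Psi(X)$ and
$ZB^{-1}=\Psi(X)\Theta$ are contractions. The positive matrix
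$B^{-1/2}Z^*D^{-1}ZB^{-1/2}$ is similar to the contraction
$(ZB^{-1})^*(D^{-1}Z)$. Thus $\norm{D^{-1/2}ZB^{-1/2}}\leq1$, that is,
$\widehat Z\leq D\oplus B$. Since $G(X)=\beta_S(Z)$, the claim follows from
Lemma~\ref{lem:mobius}.
\end{proof}

\subsection{The two-sided inequality and the upper bound}

For $P\geq0$, put
\[
 \varphi(P)=2(I+j_0\Gamma^{1/2}P\Gamma^{1/2})^{-1}-I.
\]
Like inversion of positive matrices, $\varphi$ is decreasing and convex.
By~\eqref{eq:cayley}, $\beta(\Delta)=\varphi(\mathcal C(\Delta)/j_0)$. For
matrices $0\leq P_1,P_2\leq I$, define
\[
 \mathcal X(P_1,P_2)=\varphi\bigl((I-P_2)\oplus(I-P_1)\bigr)
 +\varphi(P_1\oplus P_2)-\widehat S+\widehat L.
\]
When $P_1$ and $P_2$ are orthogonal projections, we write
\begin{equation}\label{eq:BD}
\begin{gathered}
 B=\varepsilon I+(1-\varepsilon)P_1,\qquad D=\varepsilon I+(1-\varepsilon)P_2,\\
 B^\sharp=(1+\varepsilon)I-B,\quad D^\sharp=(1+\varepsilon)I-D,\quad
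 \Delta=D\oplus B,\quad\Delta^\sharp=B^\sharp\oplus D^\sharp.
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:block}
If $P_1$ and $P_2$ are orthogonal projections, then
\[
 \mathcal X(P_1,P_2)=\beta(\Delta)+\beta(\Delta^\sharp)-\widehat S+\widehat L,
\]
and this matrix acts as $\Xi(j)\otimes I$ over the eigenspace of
$\Sigma=j_0(P_2-P_1)$ with eigenvalue $j$. For all $0\leq P_1,P_2\leq I$,
one has $\mathcal X(P_1,P_2)\leq MI$.
\end{proposition}

\begin{proof}
The first identity holds because $\mathcal C(1)=0$ and
$\mathcal C(\varepsilon)=j_0$. For the second assertion we repeat the
computation of~\cite[Proposition~3.2]{L} on each eigenspace of $S$. Let
$s$ be the eigenvalue, $k=s^2$, $\Omega_1=DB$ and
$\Omega_2=B^\sharp D^\sharp$. The first block row of
$\Delta(I+\widehat S\Delta)^{-1}$ is $(I-k\Omega_1)^{-1}(D,\,-s\Omega_1)$.
For $\Delta^\sharp$ it is $(I-k\Omega_2)^{-1}(B^\sharp,\,-s\Omega_2)$.
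From $BB^\sharp=DD^\sharp=\varepsilon I$ we obtain
\[
 \Omega_1\Omega_2=\Omega_2\Omega_1=\varepsilon^2I,\qquad
 \Omega_2D=\varepsilon B^\sharp,\qquad\Omega_1B^\sharp=\varepsilon D,
\]
\[
 \Omega:=\Omega_1+\Omega_2=(1+\varepsilon^2)I-(D-B)^2
 =(1+\varepsilon^2)I-(1+\varepsilon)^2\Sigma^2.
\]
So $I-k\Omega_1$ and $I-k\Omega_2$ commute, with product
$I-k\Omega+k^2\varepsilon^2I$, and the two rows add up to
\[
 (I-k\Omega+k^2\varepsilon^2I)^{-1}
 \bigl((1-k\varepsilon)(D+B^\sharp),\ -s(\Omega-2k\varepsilon^2I)\bigr).
\]
Here $D+B^\sharp=(1+\varepsilon)(I+\Sigma)$. Multiplying by $1-k$ and
adding $\widehat S+\widehat L$ gives the first block row of $\Xi(j)$. The
second row follows on exchanging $B$ and $D$, which changes $\Sigma$ to
$-\Sigma$.

Since $\norm{\Sigma}\leq j_0$, the inequality holds for projections. The
function $\lmax\mathcal X(P_1,P_2)$ is continuous and convex on the
compact convex set of pairs $0\leq P_1,P_2\leq I$ of a given size. It
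attains its maximum at an extreme point, which is a pair of projections.
\end{proof}

\begin{corollary}\label{cor:upper}
One has $\Mfr(S,L)\leq M$.
\end{corollary}

\begin{proof}
Take $G$ and $T$ as in Lemma~\ref{lem:reduction}. First let $\delta>0$,
and take $X$ from Theorem~\ref{thm:aly}. The matrices $B=\abs{X^n}$ and
$D=\abs{X^{*n}}$ lie between $\varepsilon I$ and $I$. For $\delta X^{-1}$
in place of $X$, they become $\varepsilon D^{-1}$ and
$\varepsilon B^{-1}$, respectively. Put
\[
 P_1=\mathcal C(\varepsilon B^{-1})/j_0,\qquad
 P_2=\mathcal C(\varepsilon D^{-1})/j_0,
\]
so that $0\leq P_1,P_2\leq I$. For $x,y\in[0,1]$,
\[
 \mathcal C(xy)=\frac{\mathcal C(x)+\mathcal C(y)}{1+\mathcal C(x)\mathcal C(y)}
 \leq\mathcal C(x)+\mathcal C(y).
\]
Hence $\mathcal C(B)\geq j_0(I-P_1)$ and $\mathcal C(D)\geq j_0(I-P_2)$.
For $F=G(X)+G(\delta X^{-1})-S+L$, Lemma~\ref{lem:one-sided} now gives
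\begin{equation}\label{eq:chain}
 \widehat F\leq\beta(D\oplus B)+\beta(\varepsilon B^{-1}\oplus\varepsilon D^{-1})
 -\widehat S+\widehat L\leq\mathcal X(P_1,P_2)\leq MI.
\end{equation}
By~\eqref{eq:annular}, $f_G(T)+L$ is a restriction of $F$.

A matrix with $W(T)\subset\D$ has $W(T)\subseteq K_\delta$ for small
$\delta$. The Faber polynomials and $M$ are continuous in $\delta$, so the
case $\delta=0$ follows.
\end{proof}

\subsection{The extremal symbols and the models}

Fix a maximizing $j$ in~\eqref{eq:Xi} and let $\tau=j/j_0$. On $\C^2$, let
$\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and
$\sigma_3=\diag(1,-1)$, and use~\eqref{eq:BD} with the real projections
\[
 P_1=\tfrac12\bigl(I+\sqrt{1-\tau^2}\,\sigma_1-\tau\sigma_3\bigr),\qquad
 P_2=\tfrac12\bigl(I+\sqrt{1-\tau^2}\,\sigma_1+\tau\sigma_3\bigr).
\]
Then $\Sigma=j\sigma_3$, so $\mathcal X=\mathcal X(P_1,P_2)$ equals
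$\Xi(j)\oplus\Xi(-j)$ and has largest eigenvalue $M$. For $\alpha\in\T$, put
\[
 \Theta_1=\alpha P_1+\overline\alpha(I-P_1),\qquad\Theta=\sigma_1\Theta_1.
\]
The relations $\sigma_1P_1\sigma_1=P_2$ and $\sigma_3P_1\sigma_3=I-P_2$ give
\begin{equation}\label{eq:symmetry}
 \Theta B=D\Theta,\qquad\sigma_3\Delta\sigma_3=\Delta^\sharp,\qquad
 \Theta^*\sigma_3=-\sigma_3\Theta.
\end{equation}

\begin{lemma}\label{lem:contact}
Let $\mathcal X\xi=M\xi$ with $\xi\neq0$. Write $\Lambda(\Delta)\xi=(a,b)$
and $\Lambda(\Delta^\sharp)\xi=(a^\sharp,b^\sharp)$, with components in
$\C^N\otimes\C^2$. Suppose that a unitary $\Psi\in\Mat_N$ satisfies
\begin{equation}\label{eq:contact}
 (\Psi\otimes\Theta)b=a,\qquad(\Psi\otimes\Theta^*)b^\sharp=a^\sharp.
\end{equation}
Then $\norm{f_G(T)+L}=M$ for $G(u)=\beta_S(u^n\Psi)$ and a $2n\times2n$
matrix $T$ with $W(T)\subseteq K_\delta$. If $n=1$, then $T=T_{\tau,\alpha}$.
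\end{lemma}

\begin{proof}
\emph{Step 1: the operator.} On $(\C^2)^n$, let
$P=P_1\oplus\dots\oplus P_1$, $P^\perp=I-P$ and
$Y(x_1,\dots,x_n)=(\Theta x_n,x_1,\dots,x_{n-1})$. Put
\[
 X=Y(P+\delta P^\perp),\qquad X'=(\delta P+P^\perp)Y^*,\qquad T=X+X'.
\]
Then $XX'=X'X=\delta I$. Also $T=A+\delta A^*$ with $A=YP+P^\perp Y^*$,
and for a unit vector $x$,
\[
 \abs{\inner{Ax}{x}}\leq\norm{Px}\norm{PY^*x}
 +\norm{P^\perp Y^*x}\norm{P^\perp x}\leq1.
\]
Thus $W(T)\subseteq\{z+\delta\overline z:\abs{z}\leq1\}=K_\delta$. The
matrices $X^n$ and $X'^n$ are block diagonal, with first blocks
$U=\Theta B$ and $V=B^\sharp\Theta^*$. For $n=1$, substitution gives
$T=(\alpha+\delta\overline\alpha)\sigma_1
+\tau(\alpha-\delta\overline\alpha)\sigma_3\sigma_1=T_{\tau,\alpha}$.

\smallskip
\noindent\emph{Step 2: contact.} By~\eqref{eq:annular}, the first diagonal
block of $f_G(T)+L$ is
\[
 F=\beta_S(\Psi\otimes U)+\beta_S(\Psi\otimes V)-S+L.
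\]
We have $\widehat{\Psi\otimes U}=\Delta\,\widehat{\Psi\otimes\Theta}$ and
$\widehat{\Psi\otimes V}=\Delta^\sharp\,\widehat{\Psi\otimes\Theta^*}$.
By~\eqref{eq:contact}, $\Delta-\widehat{\Psi\otimes U}$ therefore
annihilates $\Lambda(\Delta)\xi$, and
$\Delta^\sharp-\widehat{\Psi\otimes V}$ annihilates
$\Lambda(\Delta^\sharp)\xi$. Now~\eqref{eq:difference} gives
$\widehat F\xi=\mathcal X\xi=M\xi$. Hence $\norm{f_G(T)+L}\geq M$, and
Corollary~\ref{cor:upper} gives equality.
\end{proof}

\subsection{Attainment}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The inequality is Corollary~\ref{cor:upper}. Let
$J(y,x)=(\sigma_1x,\sigma_1y)$. This Hermitian unitary commutes with
$\Delta$, $\Delta^\sharp$ and $\widehat S$.

\smallskip
\noindent\emph{Step 1: Hermitian data.} If $L=L^*$, then $J$ commutes with
$\mathcal X$. Choose $\xi\neq0$ with $\mathcal X\xi=M\xi$ and
$J\xi=\pm\xi$. Then $a=\pm\sigma_1b$ and $a^\sharp=\pm\sigma_1b^\sharp$.
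So~\eqref{eq:contact} holds with $\alpha=1$ and $\Psi=\pm I$.

\smallskip
\noindent\emph{Step 2: a Gram identity.} For general $L$, choose the
eigenvector $\xi$ in the summand $\Xi(j)$, so that $\sigma_3\xi=\xi$.
By~\eqref{eq:symmetry}, $(a^\sharp,b^\sharp)=(\sigma_3a,\sigma_3b)$. Let
$f_1,f_2$ be real unit vectors in the range and the kernel of $P_1$, and write
\[
 b=p_1\otimes f_1+p_2\otimes f_2,\qquad a^\sharp=q_1\otimes f_1+q_2\otimes f_2.
\]
By Proposition~\ref{prop:block}, $P_1$ maximizes
$\inner{\mathcal X(P,P_2)\xi}{\xi}$ among rank-one projections $P$. The
tangent directions at $P_1$ are
$\dot P=\zeta f_2f_1^*+\overline\zeta f_1f_2^*$ with $\zeta\in\C$.
Differentiating by means of~\eqref{eq:difference} gives
\[
 0=\inner{\dot Pb}{b}-\inner{\dot Pa^\sharp}{a^\sharp}
 =2\Real\bigl(\zeta(\inner{p_1}{p_2}-\inner{q_1}{q_2})\bigr).
\]
Thus $\inner{p_1}{p_2}=\inner{q_1}{q_2}$. Choose $\alpha\in\T$ with
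$\alpha\inner{p_1}{p_2}$ real. The pairs $(\alpha p_1,\overline\alpha p_2)$
and $(\overline{p_1},\overline{p_2})$ then have the same Gram matrix, and
the same is true with $q$ in place of $p$. So there are unitaries
$\Psi_1,\Psi_2\in\Mat_N$ with
\begin{equation}\label{eq:gram}
 (\Psi_1\otimes\Theta_1)b=\overline b,\qquad
 (\Psi_2^*\otimes\Theta_1)a^\sharp=\overline{a^\sharp}.
\end{equation}

\smallskip
\noindent\emph{Step 3: adjoining the transpose.} For the data $(S,L^\tp)$,
the matrix~\eqref{eq:Xi} is $\overline{\Xi(-j)}$ with its two blocks of
coordinates exchanged. Hence $M_\varepsilon(S\oplus S,L\oplus L^\tp)=M$,
and $j$ is still a maximizer. The matrix $\mathcal X$ for $(S,L^\tp)$ is
$J\overline{\mathcal X}J$. It has the eigenvector $\xi'=J\overline\xi$ with
eigenvalue $M$, and the vectors associated with $\xi'$ are
\[
 (a',b')=(\sigma_1\overline b,\sigma_1\overline a),\qquad
 (a'^\sharp,b'^\sharp)=(\sigma_1\overline{b^\sharp},\sigma_1\overline{a^\sharp})
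 =-(\sigma_3a',\sigma_3b').
\]
In this notation,~\eqref{eq:gram} reads
\[
 (\Psi_1\otimes\Theta)b=a',\qquad(\Psi_2\otimes\Theta^*)b'^\sharp=a^\sharp.
\]
Applying $\sigma_3$ and using~\eqref{eq:symmetry}, we also get
\[
 (\Psi_1\otimes\Theta^*)b^\sharp=a'^\sharp,\qquad(\Psi_2\otimes\Theta)b'=a.
\]
These four identities are~\eqref{eq:contact} for the doubled data, the
vector $\xi\oplus\xi'$ and
$\Psi=\left(\begin{smallmatrix}0&\Psi_2\\\Psi_1&0\end{smallmatrix}\right)$.
Lemma~\ref{lem:contact} completes part~(i).

\smallskip
\noindent\emph{Step 4: scalar data.} If $N=1$, the doubled data are
multiples of $I_2$. Diagonalizing $\Psi$ splits the symbol of Step~3 into
two scalar symbols, and one of them attains $M$.
\end{proof}

\section{Closed formulas and the intermediate models}\label{sec:consequences}

\begin{corollary}\label{cor:diagonal}
Suppose that $U_1SU_2=\diag(s_i)$ and $U_1LU_2=\diag(t_i)$, with $U_1,U_2$
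unitary and $0\leq s_i<1$. Then
\[
 \Mfr(S,L)=\max_im_{\delta^n}(s_i,t_i).
\]
This covers $L=tS$ for every $S$, and $L=tI$ for normal $S$. In
particular, $\Mfr(S,S)=2$ for every $S$ and $n$.
\end{corollary}

\begin{proof}
For $N=1$, the two values in~\eqref{eq:scalar}, with $\varepsilon$ in place
of $\delta$, are $\lmax\Xi(0)$ and $\lmax\Xi(\pm j_0)$.
By~\cite[Lemma~3.3]{L}, no other $j$ gives a larger value. So
$M_\varepsilon(s,t)=m_\varepsilon(s,t)$. For diagonal data, $\Xi(j)$ is a
direct sum of such $2\times2$ matrices. This gives the upper bound. For
the lower bound, use a diagonal symbol with one extremal scalar entry and
constants elsewhere.
\end{proof}

For noncommuting data, the reduction to $j\in\{0,\pm j_0\}$ breaks down.

\begin{proposition}\label{prop:continuum}
Let $0\leq\delta<1$, $n=1$, and let $\mathcal I$ be a nonempty open
subinterval of $(0,j_0)$. There are real symmetric $S,L\in\Mat_2$ such that
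every maximizer in~\eqref{eq:Xi} has $\abs{j}\in\mathcal I$. For these
data, the supremum of $\norm{f_G(T)+L}$ becomes strictly smaller when $T$
is restricted to scalars and $A_\delta$.
\end{proposition}

\begin{proof}
Regard $h_s=r_j(s^2)+s\,d_j(s^2)$ as a function of
$v=v_j\in[2\delta,1+\delta^2]$. With $k=s^2$, differentiation gives
\[
 h_s'(v)=-\frac{s(1-k)(1-k\delta)(1-s)(1-s\delta)}{(1-kv+k^2\delta^2)^2}.
\]
The pole $k^{-1}+k\delta^2$ lies to the right of the interval and
decreases with $k$. For $s_1=1/2$ and $s_2=-1/4$, it follows that
$h_{s_1}'<0<h_{s_2}'$ and that $\abs{h_{s_1}'/h_{s_2}'}$ is strictly
increasing. Fix $j_*\in\mathcal I$, and choose $0<p<1$ so that
$h=ph_{s_1}+(1-p)h_{s_2}$ is stationary at $v_{j_*}$. This point is then
the unique maximizer of $h$.

Take $S=\diag(s_1,s_2)$ and $L=\ell xx^*$, with $x=(\sqrt p,\sqrt{1-p})$
and $\ell>0$. The largest eigenvalue $\ell$ of $\widehat L$ is simple,
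with eigenvector $(x,x)/\sqrt2$. Hence
$\lmax\Xi(j)=\ell+h(v_j)+O(1/\ell)$, uniformly in $j$. A large $\ell$
gives the first assertion.

Let $G$ be a polynomial symbol and $\delta>0$. Apply~\eqref{eq:chain} to a
unimodular scalar $X$ and to $X=A_\delta/2$. In both cases $P_1,P_2$ are
projections, with $\Sigma=0$ and $\Sigma=j_0\sigma_3$, respectively. So
boundary scalars and $A_\delta$ give at most
$\max_{j\in\{0,\pm j_0\}}\lmax\Xi(j)$. This estimate passes to $\delta=0$
by continuity, to interior scalars by the maximum principle, and to all
symbols by Fej\'er summation. It is smaller than $M_\delta(S,L)$, which is
attained by Theorem~\ref{thm:main}(ii).
\end{proof}

\section{Equality and rigidity on convex bodies}\label{sec:equality}

From now on $E$ is an arbitrary convex body. The \emph{frequencies} of a
function on $\T$ are the exponents that occur in its Fourier series, and
$\norm{\cdot}_p$ is the norm of $L^p(m)$.

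\subsection{Constant areal velocity}

The next lemma is an infinitesimal form of the classical converse to
Newton's theorem on homoeoids; compare~\cite{DF}. We give a proof that
needs no smoothness. The minimum in the definition of $\eta(E)$ exists
because $\abs{q_\lambda-q_{\lambda'}}\leq4\abs{\lambda-\lambda'}$.

\begin{lemma}\label{lem:newton}
The function $q_\lambda$ is constant for some $\lambda\in E$ if and only
if $E$ is an elliptical disk. Equivalently, $\eta(E)=0$ exactly for
elliptical disks.
\end{lemma}

\begin{proof}
If $\psi=w+c_0+c_1/w$, then $q_{c_0}=1-\abs{c_1}^2$. Conversely, translate
$\lambda$ to $0$ and let $q_0=c$ almost everywhere. By Green's formula,
$\pi c$ is the area of $E$, so $c>0$. Since $q_0\leq4\abs{\psi}$, we have
$0\in E^\circ$.

Write $\partial=w\,d/dw$, which is $-i\,d/d\theta$ on $\T$. The function
$p=\partial\psi/\psi$ is bounded and holomorphic for $\abs{w}>1$. On $\T$
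it equals $p_1+ip_2$, where
\[
 p_1=\frac{c}{\abs{\psi}^2},\qquad p_2=-\frac{d}{d\theta}\log\abs{\psi}.
\]
The function $p_1$ is Lipschitz and $dp_1/d\theta=2p_1p_2$. Hence the
distribution $\partial p+p^2$ on $\T$ is real. It has no positive
frequencies, so it is constant. Thus $\partial^2\psi/\psi=\partial p+p^2$
equals its value $1$ at infinity. Comparing coefficients in
$\partial^2\psi=\psi$ gives $\psi=w+c_1/w$.
\end{proof}

\subsection{A commutator identity}

Let $T$ be a matrix on $\mathcal H$ with $W(T)\subset E^\circ$. For
$h:\T\to\C^N\otimes\mathcal H$, put
$\norm{h}_\mu^2=\int\inner{\mu h}{h}\,dm$. On $\T$, let
\[
 R=\psi-T,\qquad Q=R\mu R^*=\Real(w\psi'R^*),
\]
so that $\norm{R}\leq4$ and $0\leq Q\leq16I$. For a unit vector
$y\in\C^N\otimes\mathcal H$, let $\xi=\sum_{k\geq1}\xi_kw^{-k}$ be the part
of $Qy$ with negative frequencies. Then
\begin{equation}\label{eq:xi}
 \norm{\xi}_2\leq\norm{(Q-8I)y}_2\leq8,\qquad
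 \inner{\xi_k}{y}=\int w^kq_\lambda\,dm,\qquad\lambda=\inner{Ty}{y}\in E.
\end{equation}
By the theorem of M.~Riesz for functions with values in a Hilbert space,
$\norm{\xi}_4$ is bounded by an absolute constant.

\begin{proposition}\label{prop:commutator}
Let $\Phi$ be a contraction on $\C^N\otimes\mathcal H$ that commutes with
$T$, and let $x=\Phi^*y$. For every $\Mat_N$-valued $G$ in the Hardy space
$H^4$ with $G(0)=0$,
\[
 \bigl|\norm{\xi}_2^2-\inner{G\Phi^*\xi}{\xi}_{L^2}\bigr|\leq128\norm{Gx-y}_\mu.
\]
\end{proposition}

\begin{proof}
Since $RH=HR=w\psi'I$, we have
\[
 2R^*R\mu=w\psi'R^*+R^*RH^*,\qquad 2Q=w\psi'R^*+RR^*H^*.
\]
Subtracting gives
\begin{equation}\label{eq:commutator}
 R^*R\mu-Q=\tfrac12(T^*T-TT^*)H^*.
\end{equation}
Neither $H^*$ nor $h=Gx-y$ has negative frequencies. Hence
\[
 \inner{Qh}{\xi}_{L^2}=\inner{R^*R\mu h}{\xi}_{L^2}
 =\int\inner{\mu h}{R^*R\xi}\,dm.
\]
Moreover,
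$\norm{R^*R\xi}_\mu^2=\inner{QR\xi}{R\xi}_{L^2}\leq16\cdot4^2\cdot8^2=128^2$.
By Cauchy--Schwarz, $\abs{\inner{Qh}{\xi}_{L^2}}\leq128\norm{h}_\mu$.

It remains to evaluate the left side. We have
$Q=q_0I-\frac12w\psi'T^*-\frac12\overline{w\psi'}\,T$, and the frequencies
of $\overline{w\psi'}$ are at least $-1$. So the coefficients of $Q$ at
frequencies $\leq-2$ are combinations of $I$ and $T^*$, and they commute
with $\Phi^*$. Thus the frequencies of $Qx-\Phi^*\xi$ are at least $-1$.
Those of $G$ are at least $1$, so $G(Qx-\Phi^*\xi)$ is orthogonal to $\xi$.
Since $G$ and $Q$ act on different tensor factors,
\[
 \inner{Qh}{\xi}_{L^2}=\inner{GQx}{\xi}_{L^2}-\inner{Qy}{\xi}_{L^2}
 =\inner{G\Phi^*\xi}{\xi}_{L^2}-\norm{\xi}_2^2.\qedhere
\]
\end{proof}

\subsection{The Beckermann--Reichel constant}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
By Lemma~\ref{lem:reduction}, let $T$ be a matrix with
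$W(T)\subset E^\circ$. Put $\epsilon_0=(\eta(E)/16)^4$, which is less than
one by~\eqref{eq:xi}.

\smallskip
\noindent\emph{Step 1: the case $G(0)=0$.} We may assume that
$M=\norm{f_G(T)}>0$. Put $\Phi=f_G(T)/M$, and choose unit vectors with
$\Phi x=y$ and $\Phi^*y=x$. By~\eqref{eq:mu},
\[
 \norm{Gx-y}_\mu^2\leq2-\Real\inner{f_G(T)x}{y}=2-M.
\]
The function $A=\Phi G^*$ on $\T$ is contractive, so
Proposition~\ref{prop:commutator} gives
\[
 \norm{\xi-A\xi}_2^2\leq2\norm{\xi}_2^2-2\Real\inner{\xi}{A\xi}_{L^2}
 \leq256\sqrt{2-M}.
\]
As a function of $1/w$, $A$ is holomorphic and contractive in $\D$ and
vanishes at $0$. Thus $2(I-A)^{-1}-I$ has nonnegative real part and
constant term $I$. By Carath\'eodory's inequality, which holds for
operator functions by the Herglotz formula, all Taylor coefficients of
$(I-A)^{-1}$ have norm at most one. From $\xi=(I-A)^{-1}(\xi-A\xi)$ we
obtain $\norm{\xi_k}\leq\sqrt k\,\norm{\xi-A\xi}_2$. By~\eqref{eq:xi},
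$\eta(E)^2\leq256\sqrt{2-M}$, that is, $M\leq2-\epsilon_0$.

\smallskip
\noindent\emph{Step 2: general $S=G(0)$.} Put $\gamma=(1+s)/(1-s)$, so that
$\gamma^{-1}I\leq\Gamma\leq\gamma I$. For Hermitian $\Delta$ with
$\norm{\Delta}<1$, one has $I-\Delta=2(I+\mathcal C(\Delta)^{-1})^{-1}$.
Hence, by~\eqref{eq:cayley},
\[
 I-\beta(\Delta)=2\Gamma^{1/2}\bigl(\Gamma+\mathcal C(\Delta)^{-1}\bigr)^{-1}\Gamma^{1/2}
 \geq\gamma^{-1}\Gamma^{1/2}(I-\Delta)\Gamma^{1/2}.
\]
By continuity, the inequality between the outer terms holds for
$\norm{\Delta}\leq1$. Write $G=\beta_S(Z)$, where $Z$ is a symbol with
$Z(0)=0$. Take $\Delta=\widehat{Z(w)}$, tensor with $\mu(w)$ and integrate.
For $F=f_G(T)+S$, Step~1 gives
\[
 2I-\widehat F\geq\gamma^{-1}\Gamma^{1/2}\bigl(2I-\widehat{f_Z(T)}\bigr)\Gamma^{1/2}
 \geq\gamma^{-2}\epsilon_0I.
\]
This is the stated inequality. The remaining assertions follow from
Lemma~\ref{lem:newton} and from $\Mfr(S,S)=2$, since a translation and a
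rotation of $E$ only rotate the variable of the symbol.
\end{proof}

For example, $\psi(w)=w+cw^{-2}$ defines a convex body when $0<c\leq1/4$.
Here $\int w^3q_\lambda\,dm=-c/2$ for every $\lambda$, so
$\eta(E)\geq c/(2\sqrt3)$.

\subsection{The Crouzeix constant}

With $\kappa=1$, the following estimate is due to~\cite{OAI}; see also the
constant $V(\Omega)$ in~\cite{PT}. We need strict inequality, including
for bodies with corners.

\begin{lemma}\label{lem:strict}
There is $\kappa=\kappa(E)<1$ such that, for every scalar polynomial $g$,
\[
 \norm{f_g\circ\psi}_2^2\leq\abs{g(0)}^2+(1+\kappa^2)\norm{g-g(0)}_2^2.
\]
\end{lemma}

\begin{proof}
Fix $u\in\T$. On $\T\setminus\{u\}$, the Herglotz measure $\mu_u$ of
$w\psi'(w)/(\psi(w)-\psi(u))$ is $(2\pi)^{-1}d\arg(\psi(w)-\psi(u))$;
compare~\cite{KP}. By convexity this part has mass at most $1/2$. Thus
$\nu_u$, defined as $2\mu_u$ minus the unit mass at $u$, is a probability
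measure. If $g(0)=0$, then
\[
 f_g(\psi(u))=g(u)+\mathcal Kg(u),\qquad\mathcal Kg(u)=\int g\,d\nu_u.
\]
Since $F_k(\psi(w))=w^k+O(1/w)$ at infinity, $\mathcal Kg$ has only
negative frequencies. It therefore suffices to show that $\mathcal K$ has
norm less than one on these polynomials. Also
$\int\mathcal K(w^k)\,dm=0$ for $k\geq1$, which means that
$\int\nu_u\,dm(u)=m$. Hence
\begin{equation}\label{eq:variance}
 \norm{g}_2^2-\norm{\mathcal Kg}_2^2
 =\iint\abs{g(w)-\mathcal Kg(u)}^2\,d\nu_u(w)\,dm(u),
\end{equation}
and $\mathcal K$ extends to a contraction on $H^2_0$.

Fix a closed disk in $E^\circ$, at distance $\varrho>0$ from $\partial E$.
Let $k_0(u,\cdot)$ be the density of the restriction of $\nu_u$ to
$\{w:\abs{\psi(w)-\psi(u)}\geq\varrho\}$. Then $0\leq k_0\leq8/\varrho$,
so the integral operator $\mathcal K_0$ with kernel $k_0$ is compact. The
rays from $\psi(u)$ through the disk fill an angle bounded below, and they
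leave $E$ at distance at least $\varrho$ from $\psi(u)$. Thus
$c\leq\mathcal K_01\leq1$ for some $c>0$.

Suppose that polynomials $g_i\in H^2_0$ of norm one satisfy
$\norm{\mathcal Kg_i}_2\to1$. We may assume that $g_i\to g$ weakly.
By~\eqref{eq:variance},
\[
 \iint\abs{g_i(w)-\mathcal Kg_i(u)}^2k_0(u,w)\,dm(w)\,dm(u)\longrightarrow0.
\]
By weak lower semicontinuity, this integral vanishes for $g$. So $g$ is
constant on a set of positive measure, and $g\in H^2_0$ forces $g=0$.
Compactness gives $\mathcal K_0g_i\to0$. By Cauchy--Schwarz, the same
display gives $\mathcal K_0g_i-(\mathcal K_01)\mathcal Kg_i\to0$ in $L^2$.
Hence $\mathcal Kg_i\to0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crouzeix}]
For $S=L=0$ and $N=1$, the extremal symbol of Section~\ref{sec:block} is
$\pm u^n$. So $\norm{F_n(T)}=2$ for some $T$ with $W(T)\subseteq K_\delta$,
while $\abs{F_n}\leq1+\delta^n$ on $K_\delta$. Letting $n\to\infty$ and
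using~\cite{Jin,LS}, we get $\Cr(K_\delta)=2$. This is the elliptic
counterpart of the lower bound of Tsikalas~\cite{Ts} for the annulus.

Conversely, let $\Cr(E)=2$. Take a sequence of polynomials $f$ with
$\abs{f}\leq1$ on $E$ and matrices $T$ with $W(T)\subset E^\circ$ such that
$M=\norm{f(T)}\to2$. We suppress the index. Put $\Phi=f(T)/M$ and
$\chi=f\circ\psi$, and choose unit vectors with $\Phi x=y$ and $\Phi^*y=x$.

\smallskip
\noindent\emph{Step 1: an $L^2$ estimate.} This step is the scalar case of
the argument of~\cite{OAI}, with its remainder terms kept. Put
\[
 p=\inner{Hx}{x},\qquad r=\inner{Hx}{y},\qquad\tilde r=\inner{Hy}{x},
 \qquad P=\norm{p-1}_2^2.
\]
Since $\Phi$ commutes with $H$, also $\inner{Hy}{y}=p$. Positivity of $\mu$
gives $\abs{r+\overline{\tilde r}}\leq2\Real p$. As
$\int r\tilde r\,dm=\abs{\inner{x}{y}}^2\geq0$, we obtain
\[
 \norm{r}_2^2+\norm{\tilde r}_2^2\leq4+2P.
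\]
For a polynomial $g$, Cauchy's formula gives
\[
 M\int gp\,dm=M\inner{f_g(T)x}{x}=\inner{(ff_g)(T)x}{y}
 =\int\chi\,(f_g\circ\psi)\,r\,dm.
\]
Apply Lemma~\ref{lem:strict} and let $g$ tend to
$1+(\overline p-1)/(1+\kappa^2)$ in $H^2$. This yields
$M^2(1+P/(1+\kappa^2))\leq\norm{r}_2^2$. Together,
\[
 \norm{\tilde r}_2^2+\Bigl(\frac{M^2}{1+\kappa^2}-2\Bigr)P\leq4-M^2.
\]
Since $\kappa<1$, we conclude that $P\to0$, $\norm{\tilde r}_2\to0$ and
$\norm{r}_2\to2$.

\smallskip
\noindent\emph{Step 2: an approximate symbol.} Since $\int\chi r\,dm=M$,
\[
 \norm{\chi-\overline r/2}_2^2\leq1-M+\tfrac14\norm{r}_2^2\to0,\qquad
 \norm{\chi x-y}_\mu^2\leq2-M+\norm{\tilde r}_2\to0.
\]
The function $\overline r$ has no negative frequencies, and its mean is
that of $\tilde r$. So the part $G$ of $\chi$ with positive frequencies
satisfies $\norm{G-\chi}_2\to0$. By the theorem of M.~Riesz,
$\norm{G-\chi}_6$ is bounded, and hence $\norm{G-\chi}_4\to0$. Also
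\[
 \norm{(G-\chi)x}_\mu^2=\int\abs{G-\chi}^2\Real p\,dm
 \leq\norm{G-\chi}_4^2\norm{p}_2\to0.
\]
Thus $\norm{Gx-y}_\mu\to0$.

\smallskip
\noindent\emph{Step 3: rigidity.} Because $\norm{\xi}_4$ is bounded,
$\norm{(G-\chi)\xi}_2\to0$. Proposition~\ref{prop:commutator} therefore
gives $\norm{\xi}_2^2-\inner{\chi\Phi^*\xi}{\xi}_{L^2}\to0$. As
$\overline\chi\Phi$ is contractive, $\xi-\overline\chi\Phi\xi\to0$ in
$L^2$, and so $\xi-\overline G\Phi\xi\to0$. In terms of coefficients,
\[
 \xi_k-\sum_{0<i<k}\overline{G_i}\,\Phi\xi_{k-i}\longrightarrow0,\qquad k\geq1,
\]
where $\abs{G_i}\leq1$. By induction, $\norm{\xi_k}\to0$ for each $k$. Let
$\lambda\in E$ be a limit point of $\inner{Ty}{y}$. By~\eqref{eq:xi}, the
real function $q_\lambda$ is constant, and Lemma~\ref{lem:newton} shows
that $E$ is an elliptical disk.
\end{proof}

\end{document}
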